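\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HB}{\mathcal H_{\mathrm{BMO}}}

\begin{document}

\title[Schemes of arbitrary order for quadratic FBSDEs]{Time discretisation of arbitrary order for quadratic forward-backward SDEs with rough drift and discontinuous terminal value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
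We study forward-backward SDEs with additive noise and a driver of quadratic growth in $z$. The drift may be unbounded, in $L^\infty+L^p$ with $p>d$ and $p\ge2$. The driver is only measurable in space, and the terminal function may be discontinuous. For every $k\ge1$ we prove that an explicit scheme, with one expectation per step and no truncation in $z$, approximates $Y$ and $Z$ with error $O(N^{-k})$ in $N$ steps. Smoothness is required only in $(t,y,z)$; for $k\ge3$ the dependence on $z$ is polynomial of degree two. The result covers coupled drifts and, for H\"older terminal functions, quadratic systems whose solution obeys the natural gradient bound. For bounded drift we also show that the worst-case order of the classical Euler scheme is exactly $1/2$.

\section{Introduction}

This paper is concerned with the numerical approximation of the forward-backward SDE (FBSDE)
\begin{equation}\label{fbsde}
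\begin{cases}
X_t=x+\displaystyle\int_0^t b(r,X_r,Y_r,Z_r)\dd r+B_t,\\[2mm]
Y_t=\phi(X_T)+\displaystyle\int_t^T g(r,X_r,Y_r,Z_r)\dd r-\int_t^T Z_r\dd B_r,
\end{cases}
\end{equation}
when $g$ grows quadratically in $z$ and the data are rough in space. The theory of quadratic BSDEs begins with Kobylanski \cite{Kob}. Such equations describe exponential utility maximisation \cite{HIM}, and systems of them describe Nash equilibria \cite{BF,XZ}. The object to be computed is the \emph{decoupling field} $u$, for which $Y_t=u(T-t,X_t)$ and $Z_t=\nabla u(T-t,X_t)$. It gives the value of the problem, and its gradient gives the optimal feedback.

The usual route to a convergence rate goes through differentiability in the initial condition and the path regularity of $Z$ \cite{BT,Zhang}. For quadratic drivers it was opened in \cite{AIR,IR}. Richou \cite{Richou} obtained the order $\alpha/2-\varepsilon$ for $\alpha$-H\"older terminal functions and bounded Lipschitz drift, and indicated how to treat the indicator of a smooth domain. Chassagneux and Richou \cite{CR} obtained $1/2-\varepsilon$ for Lipschitz data with multiplicative noise. For Lipschitz drivers and irregular $\phi$, graded grids restore the order $1/2$ \cite{GM}.

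Rough drifts entered this programme with the work of Imkeller, Likibi Pellat and Menoukeu Pamen \cite{ILM}, which is our starting point. They study Malliavin differentiability for bounded measurable drift, path regularity for H\"older drift, and the error caused by truncating the driver. The order $1/2-\varepsilon$ for a time discretisation was then reached in \cite{LFM}, for bounded Dini continuous drift and for a driver and a terminal functional that are Lipschitz in space. Irregular terminal values are named there as a subject for further study.

It is natural to suspect that roughness itself limits the order. The known higher order schemes for BSDEs \cite{Ch,CC,CM} need coefficients that are smooth in space. Even for $g=0$, the weak order established for the Euler scheme is $1/2$ for bounded measurable drift \cite{BJ} and $(1-d/p)/2$ for drift in $L^p$ \cite{JM}.

We show that roughness in space does not limit the order. Theorem \ref{main} gives, for every $k\ge1$, an explicit scheme with at most $N$ steps such that, for all finite $\bar q$,
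\[
\|Y-Y^N\|_{\mathcal S^{\bar q}}+\|Z-Z^N\|_{\mathcal H^{\bar q}}\le CN^{-k}.
\]
Here $(Y^N,Z^N)$ is the computed field evaluated along $X$. The functions $u$ and $\nabla u$ are approximated at the same rate, uniformly in space, at every time before maturity. No continuity in $x$ is asked of $b$ or $g$, the drift may have $L^p$ singularities, and $\phi$ may be a digital payoff of any size. The time grid does not depend on the data. Locally Lipschitz dependence on $(t,y,z)$ already gives order one. The theorem also applies to systems of quadratic BSDEs. To our knowledge no order above $1/2$ was known for quadratic FBSDEs with either a measurable drift or a discontinuous terminal value. Theorem \ref{euler} shows that, for bounded drift, the classical Euler scheme has order exactly $1/2$ on the same class of data.

The scheme is a probabilistic form of the exponential Adams method \cite{CP,HO}. It evaluates the driver at a uniformly distributed point on the chord of the Brownian increment. Singular time integrals are sampled in a similar way in \cite{HOTTW,HJK}. The closest earlier result is due to Li and Ma \cite{LM}, who proved order $k$ on graded grids for $\partial_su=\Delta u+f(u)$ with bounded data; see also \cite{LMU} for the two-dimensional Navier--Stokes equations with critical data.

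The difficulty here is that a quadratic gradient term with bounded data is critical for the scaling. One only has $|\nabla u(s)|\le M/\sqrt s$, and Gronwall's lemma between times $\tau$ and $T$ loses a power of $T/\tau$ that grows with $M$. We therefore avoid any discrete stability analysis. A bootstrap inside a single time scale shows that the \emph{numerical} solution satisfies the exact equation up to a residual of order $k$, and that this residual is small wherever the solution is locally flat (Proposition \ref{local}). The BMO estimates for the continuous equation then turn the residual into an error bound with no loss. We borrow the linear BMO estimates from \cite{AIR,BC}, the parameter trick for time regularity from \cite{Ang}, and the idea of switching the driver off just before maturity from \cite{Richou}. Our norms are of the type used in \cite{KT}.

Section \ref{sec2} fixes the notation and collects heat kernel estimates. Section \ref{sec3} contains the assumptions and the construction of the decoupling field, and Section \ref{sec4} its differentiability in time. The scheme and the main theorem are in Section \ref{sec5}. Section \ref{sec6} treats the Euler scheme.

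\section{General setting and notation}\label{sec2}

\subsection{Notation}
Fix $T>0$ and integers $d,m\ge1$. The processes $X$, $Y$, $Z$ take values in $\R^d$, $\R^m$, $\R^{m\times d}$. The first argument of a field is always the time to maturity. Functions are Borel and defined everywhere. We use the following notation.
\begin{itemize}
\item $\|f\|=\sup_x|f(x)|$. The heat semigroup is $P_r=e^{r\Delta/2}$, with kernel $\mathsf p_r$, and $W$ is a Brownian motion whose starting point will be clear from the context.
\item $\|Y\|_{\mathcal S^q}=\|\sup_t|Y_t|\|_{L^q}$ and $\|Z\|_{\mathcal H^q}=\|(\int|Z_t|^2\dd t)^{1/2}\|_{L^q}$. The space $\HB$ consists of the integrands of BMO martingales.
\item $\bb:\R^d\to[1,\infty)$ is a fixed function in $L^\infty+L^p$, where $d<p\le\infty$ and $p\ge2$. We put $a=d/(2p)$ and $\nu=\frac12-a>0$. By H\"older's inequality,
\begin{equation}\label{kato}
P_r\bb\le Cr^{-a},\qquad P_r(\bb^2)\le Cr^{-2a},\qquad 0<r\le2T .
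\end{equation}
\item For a function $\rho(r,x)$ we put $[\rho]=\sup_{s,x}\int_0^sP_{s-r}|\rho(r)|(x)\dd r$.
\item Let $S\in(0,T]$. An \emph{$S$-weight} is a function $\omega:\R^d\to(0,1]$ with $\omega(x)\le\omega(x')e^{|x-x'|/\sqrt S}$. The examples we need are $\omega\equiv1$ and $\omega_{S,x_0}(x)=e^{-|x-x_0|/\sqrt S}$. With $\bb_S=S^{-1}+S^{-1/2}\bb$ we put
\[
\|f\|_\omega=\|\omega f\|,\qquad \|f\|_{1,\omega}=\|f\|_\omega+\sqrt S\|\nabla f\|_\omega,\qquad \|F\|_{\bb,\omega}=\|F/\bb_S\|_\omega .
\]
\item The \emph{local activity} of a field $v$ is
\[
A_v(S,x_0)=\sqrt S\Big(1+\sup_{S/2\le s\le S}\|\nabla v(s)\|_{\omega_{S,x_0}}\Big).
\]
\end{itemize}
The constants in $\lesssim$ and $\asymp$ may depend on $d,m,T,\bb$ and on the constants and exponents in the hypotheses of the statement at hand. They never depend on $S$, on the weight, or on the parameters $N$ and $\tau$ introduced below.

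\subsection{Preliminary results}

\begin{lemm}\label{heat}
Let $\omega$ be an $S$-weight and $0<r\le S$.
\begin{enumerate}
\item[(a)] For $j\ge0$, $\ r^j\|\partial_r^jP_rF\|_{1,\omega}\lesssim S^{-1}(r/S)^{\nu-1}\|F\|_{\bb,\omega}$.
\item[(b)] For $j\ge1$, $\ r^j\|\partial_r^jP_rf\|_{1,\omega}\lesssim\sqrt S\|\nabla f\|_\omega$.
\item[(c)] If $e(s)=\int_\sigma^sP_{s-r}G(r)\dd r$ on $[\sigma,S]$, then
\[
\|e(s)-e(s')\|_{1,\omega}\lesssim(|s-s'|/S)^\nu\sup_r\|G(r)\|_{\bb,\omega}.
\]
\end{enumerate}
\end{lemm}
\begin{proof}
We have $e^{|x|/\sqrt S}|\partial_r^j\nabla^i\mathsf p_r(x)|\lesssim r^{-j-i/2}\mathsf p_{2r}(x)$. Together with \eqref{kato} this gives
\begin{equation}\label{kernel}
\|\partial_r^j\nabla^iP_rf\|_\omega\lesssim r^{-j-i/2}\|f\|_\omega,\qquad
\|\partial_r^j\nabla^iP_r(\bb f)\|_\omega\lesssim r^{-j-i/2-a}\|f\|_\omega .
\end{equation}
Part (a) follows, and so does (b), since $\partial_rP_rf=\frac12\operatorname{div}P_r\nabla f$. For (c) let $h=|s-s'|/S$. By (a) with $j=0,1$, the increment is at most a constant times $(h^\nu+\int_0^1t^{\nu-1}\min(1,h/t)\dd t)\sup\|G\|_{\bb,\omega}$, and the integral is $O(h^\nu)$.
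\end{proof}

\begin{defi}
Let $I\subset(0,T]$ be an interval, and let $v$ be bounded on $I\times\R^d$ and $C^1$ in $x$. We say that $v$ has \emph{source} $F$ if $\nabla v$ and $F/\bb$ are bounded on compact subintervals of $I$ and
\[
v(s)=P_{s-\sigma}v(\sigma)+\int_\sigma^sP_{s-r}F(r)\dd r\qquad\text{for all }\sigma<s\text{ in }I.
\]
If $I=(0,S]$ and $v(s)\to\psi$ in $L^1_{\rm loc}$ as $s\to0$, we call $\psi$ the \emph{datum} of $v$.
\end{defi}

For such a field, $\cY_t=v(s-t,W_t)$ and $\cZ_t=\nabla v(s-t,W_t)$ satisfy
\begin{equation}\label{ito}
\mathrm d\cY_t=-F(s-t,W_t)\dd t+\cZ_t\dd W_t .
\end{equation}
Indeed, It\^o's formula applies to $P_\varepsilon v$, and we may let $\varepsilon\to0$ by \eqref{kato} and dominated convergence. If $v$ has datum $\psi$ and $[F]+[|\nabla v|^2]<\infty$, then \eqref{ito} extends to $t=s$ with $\cY_s=\psi(W_s)$. This is because $W_t$ has a bounded density for $t$ near $s$ and translations are continuous in $L^1_{\rm loc}$.

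The linear dependence on $\lambda$ in the next lemma will be important.

\begin{lemm}[Local gradient estimate]\label{grad}
Let $\lambda\ge1$ and $\rho\ge0$ be constants. Suppose that $e$ has source $G$ on $[S/2,S]$, with
\[
|G|\le\Lambda(\bb+\lambda S^{-1/2})\big(|\nabla e|+S^{-1/2}(\lambda|e|+\rho)\big).
\]
Then $\sqrt S\|\nabla e(S)\|_\omega\le C(\lambda\sup_s\|e(s)\|_\omega+\rho)$ for every $S$-weight $\omega$, where $C$ does not depend on $\lambda$ or $\rho$.
\end{lemm}
\begin{proof}
Let $h=cS/\lambda^2$ with $c\le1/2$. Put $D_0=\sup_s\|e(s)\|_\omega$ and $D_1=\sup_{0<t\le h}\sqrt t\|\nabla e(S-h+t)\|_\omega$. Duhamel's formula from time $S-h$ and \eqref{kernel} give
\[
D_1\le CD_0+C\big(h^\nu+\lambda\sqrt{h/S}\big)\big(D_1+\sqrt{h/S}\,(\lambda D_0+\rho)\big).
\]
The first bracket is at most $(cT)^\nu+\sqrt c$. For small $c$ we get $D_1\le C(D_0+\rho/\lambda)$. Finally, $\sqrt S\|\nabla e(S)\|_\omega\le\lambda c^{-1/2}D_1$.
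\end{proof}

\section{Quadratic FBSDEs with measurable data}\label{sec3}

We absorb the drift into the driver by setting
\[
H(s,x,y,z)=g(T-s,x,y,z)+z\,b(T-s,x,y,z),\qquad H[v](s,x)=H(s,x,v(s,x),\nabla v(s,x)).
\]
A \emph{decoupling field} is a field $u$ on $(0,T]$ with source $H[u]$ and datum $\phi$.

\begin{assum}\label{assA}
Let $k\ge1$ be an integer.
\begin{itemize}
\item[(A$_k$)] We have $|b|\le K(\bb(x)+|z|)$. For each $x$ the function $H$ is locally $C^{k-1,1}$ in $(s,y,z)$. For $i+j+l\le k$ (almost everywhere if $i+j+l=k$),
\[
s^i|\partial_s^i\partial_y^j\partial_z^lH|\le
\begin{cases}
K(\bb(x)+|z|)(1+|z|),&l=0,\\
K(\bb(x)+|z|),&l=1,\\
K,&l=2,\\
0,&l\ge3.
\end{cases}
\]
\end{itemize}
\end{assum}

We combine (A$_k$) with one of the following conditions, in which $\theta\in(0,1]$ may be arbitrarily small.

\begin{assum}\leavevmode
\begin{itemize}
\item[(B)] $m=1$, $\|\phi\|\le K$, $|H(s,x,y,0)|\le K$ and $|\partial_yH|\le K\bb(x)(1+|z|)$.
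\item[(B$_\theta$)] (B) holds, and $\int_{|x-x_0|\le1}|\phi(x+\xi)-\phi(x)|\dd x\le K|\xi|^\theta$ for all $x_0,\xi\in\R^d$.
\item[(S$_\theta$)] $m$ is arbitrary, $\|\phi\|\le K$ and $|\phi(x)-\phi(x')|\le K|x-x'|^\theta$. There is a decoupling field $u$ with $\|\nabla u(s)\|\le Ks^{(\theta-1)/2}$.
\end{itemize}
\end{assum}

\begin{remark}
Condition (B$_\theta$) holds for bounded H\"older functions, for bounded functions of bounded variation, and for indicators of half-spaces. A model case of (B), in which (A$_k$) holds for every $k$, is
\[
b=b(x)\in L^\infty+L^p,\qquad g=g_0(x)+z\,g_1(x)+z\,g_2(x)z^{\top},
\]
with bounded measurable $g_0,g_1,g_2$ and no sign condition on the matrix $g_2$. A term $\operatorname{dist}^2(z,\mathcal C)$ with $\mathcal C$ closed and convex, as in constrained utility maximisation, is allowed in (A$_2$).

Quadratic systems need not be solvable \cite{FR}, which is why existence is part of (S$_\theta$). For $\theta=1$ the gradient bound says that $Z$ is bounded; see \cite{BF,HR} for structural conditions leading to such bounds. Under (S$_\theta$) the quadratic term may depend on $y$, as in $f(y)|z|^2$.
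\end{remark}

Let $u$ be a decoupling field with $[|\nabla u|^2]<\infty$, let $W$ start at $x$, and set
\begin{equation}\label{XYZ}
X_t=W_t,\qquad Y_t=u(T-t,X_t),\qquad Z_t=\nabla u(T-t,X_t).
\end{equation}
Then $b(\cdot,X,Y,Z)\in\HB$. By \eqref{ito} and Girsanov's theorem, this triple solves \eqref{fbsde} under the measure $\mathbb P$ with density $\mathcal E(\int b\cdot\mathrm dW)_T$. It is the solution we approximate. If $b=b(t,x)$, then $X$ is the strong solution constructed in \cite{KR}.

We shall use (A$_k$) in a scale invariant form. For fixed $x$ and $S$ let
\[
\widetilde H(t,y,\zeta)=H(St,x,y,\zeta/\sqrt S)/\bb_S(x).
\]
On $\{1/4\le t\le1,\ |\zeta|\le M\}$ a direct computation gives, uniformly in $x$ and $S$,
\begin{equation}\label{norm}
|\partial_t^i\partial_y^j\partial_\zeta^l\widetilde H|\le C_M\quad(i+j+l\le k),\qquad
|\partial_t^i\widetilde H|\le C_M(\sqrt S+|\zeta|)\quad(i\le k).
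\end{equation}
In particular, at times in $[S/2,S]$ at which $\sqrt S\|\nabla v\|$ and $\sqrt S\|\nabla w\|$ are at most $M$,
\begin{equation}\label{lip}
\|H[v]\|_{\bb,\omega}\lesssim\sqrt S(1+\|\nabla v\|_\omega),\qquad \|H[v]-H[w]\|_{\bb,\omega}\lesssim\|v-w\|_{1,\omega}.
\end{equation}
Under (A$_1$) and (B) we also have
\begin{equation}\label{lipB}
|H(s,x,y,z)-H(s,x,y',z')|\le K(\bb+|z|+|z'|)|z-z'|+K\bb(1+|z|)|y-y'|.
\end{equation}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put $H^\tau=\chi(s/\tau)H$. It satisfies the same bounds as $H$, with a constant independent of $\tau$.

The first of the next two lemmas is a variant of the estimates in \cite{AIR,BC}. It is proved in Appendix \ref{appB}.

\begin{lemm}[A priori estimates]\label{apriori}
Let $\cY_t=\cY_S+\int_t^SG_r\dd r-\int_t^S\cZ_r\dd W_r$ on $[0,S]$, with $\cY$ bounded and $\cZ\in\HB$. Let $\zeta,\rho\ge0$ be processes such that $\|\zeta\|_{\HB}\le\Lambda$ and $\int_0^S\rho_t\dd t$ has all moments. Write $\bb$ for $\bb(W)$, and put $\Xi=|\cY_S|+\int_0^S\rho_t\dd t$.
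\begin{enumerate}
\item[(i)] If $|G|\le\Lambda(\bb+\zeta)|\cZ|+\Lambda(\bb+\zeta)^2|\cY|+\rho$, then $\|\cZ\|_{\mathcal H^{\bar q}}\lesssim\|\cY\|_{\mathcal S^{2\bar q}}+\|\Xi\|_{L^{\bar q}}$ for $\bar q\ge2$.
\item[(ii)] If $m=1$ and $|G|\le\Lambda(\bb+\zeta)|\cZ|+\Lambda\bb(1+\zeta)|\cY|+\rho$, then for some $q=q(\Lambda,\bb,T)\ge2$,
\[
|\cY_0|\lesssim\|\Xi\|_{L^q}\qquad\text{and}\qquad\|\cY\|_{\mathcal S^{\bar q}}\lesssim\|\Xi\|_{L^{\bar q}}\quad(\bar q>q).
\]
\end{enumerate}
\end{lemm}

\begin{lemm}\label{carleson}
Let $m=1$ and $|v|\le\Lambda$ on $(0,S]$. Suppose that $v$ has a source $F$ with $|F|\le\Lambda(\bb^2+|\nabla v|^2)+\rho$, where $[\rho]\le1$. Then $[|\nabla v|^2]\lesssim1$.
\end{lemm}
\begin{proof}
By \eqref{ito} the drift of $e^{4\Lambda\cY}$ is at least $4\Lambda e^{4\Lambda\cY}(\Lambda|\cZ|^2-\Lambda\bb^2-\rho)$. Integrate over $[0,s-\sigma]$, take expectations, use \eqref{kato} and let $\sigma\to0$.
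\end{proof}

We measure the local oscillation of the terminal function by
\[
\mm(s,x)=\int_{\R^d}|\phi(x+\sqrt s\,\xi)-\phi(x)|\,e^{-|\xi|}\dd\xi .
\]
Gradient bounds like \eqref{bound} below are classical in spirit \cite{LSU,DHB,Richou}. We give a short proof in our setting, because we also need the localised bound \eqref{activity}.

\begin{thm}[Existence and uniqueness]\label{exist}
Suppose (A$_1$) and (B). For $\tau\in(0,T)$ there is a field $u^\tau$ with source $H^\tau[u^\tau]$ and datum $\phi$. For some $q\ge2$ independent of $\tau$,
\begin{align}
\|u^\tau(s)\|+\sqrt s\|\nabla u^\tau(s)\|+[|\nabla u^\tau|^2]&\lesssim1,\label{bound}\\
|u^\tau(s,x)-\phi(x)|+A_{u^\tau}(s,x)&\lesssim\sqrt s+\mm(s,x)^{1/q}.\label{activity}
\end{align}
There is a unique decoupling field $u$. It satisfies the same bounds, and $(u^\tau,\nabla u^\tau)\to(u,\nabla u)$ locally uniformly on $(0,T]\times\R^d$ as $\tau\to0$.
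\end{thm}
\begin{proof}
\emph{Step 1: proof of \eqref{bound}.} Let $\pi$ be the projection onto the ball of radius $L$. For $\mu\in[0,1]$ put
\[
H_\mu(s,x,y,z)=H^\tau(s,x,y,\pi z)-(1-\mu)H^\tau(s,x,0,0).
\]
This function is bounded by $C_L\bb$, is $C_L\bb$-Lipschitz in $(y,z)$, and vanishes for $s\le\tau$. Picard iteration, based on Lemma \ref{heat}(c), gives a field $u_\mu$ with source $H_\mu[u_\mu]$ and datum $\mu\phi$. The number $\lambda_\mu=1+\sup_s\sqrt s\|\nabla u_\mu(s)\|$ is finite, and $u_0=0$.

Write $H_\mu[u_\mu]=H_\mu(\cdot,\cdot,u_\mu,0)+\beta\cdot\nabla u_\mu$ with $|\beta|\le C_L\bb$. Girsanov's theorem gives $|u_\mu|\le K+2KT$. From now on constants do not depend on $L$ or $\mu$. Lemma \ref{carleson} gives $[|\nabla u_\mu|^2]\lesssim1$. Since $H_\mu$ satisfies \eqref{lipB}, Lemma \ref{apriori}(ii) gives $|u_\mu-u_{\mu'}|\lesssim|\mu-\mu'|$. Now apply Lemma \ref{grad} to $u_{\mu'}-u_\mu$ with $\lambda=\lambda_\mu+\lambda_{\mu'}$ and $\rho=|\mu-\mu'|$. We obtain
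\[
\lambda_{\mu'}\le\lambda_\mu+C_1(\lambda_\mu+\lambda_{\mu'})|\mu-\mu'|.
\]
Thus $\lambda_{\mu'}\le2\lambda_\mu$ whenever $C_1|\mu-\mu'|\le1/3$, and so $\lambda_1\le2^{3C_1+1}$. If $L\ge2^{3C_1+1}/\sqrt\tau$, the projection is inactive and we may take $u^\tau=u_1$.

\emph{Step 2: proof of \eqref{activity}.} Fix $S$ and $x_0$, and let $\omega=\omega_{S,x_0}$. The field $e=u^\tau-\phi(x_0)$ has a source bounded by $K+K(\bb+|\nabla e|)|\nabla e|$. By Lemma \ref{apriori}(ii) and the boundedness of $\phi$,
\[
|e(s,x)|\lesssim s+\big(P_s|\phi-\phi(x_0)|(x)\big)^{1/q}.
\]
For $s\in[S/4,S]$ we have $\omega(x)^q\mathsf p_s(x-x')\lesssim S^{-d/2}\omega(x')$. Hence $\|e(s)\|_\omega\lesssim S+\mm(S,x_0)^{1/q}$ for these $s$. To finish, apply Lemma \ref{grad} at each scale $s\in[S/2,S]$, with $\lambda=1$, $\rho=\sqrt s$ and the same weight $\omega$.

\emph{Step 3: the limit.} Let $\sigma>0$. By \eqref{bound}, Lemma \ref{heat} and \eqref{kernel} with $i=1,2$, the functions $(u^\tau,\nabla u^\tau)$ are equicontinuous on $[\sigma,T]\times\R^d$. Any locally uniform limit $u$ has source $H[u]$, by dominated convergence, and inherits both bounds. It has datum $\phi$, because $\mm(s,\cdot)\to0$ in $L^1_{\rm loc}$. Two decoupling fields coincide by Lemma \ref{carleson}, \eqref{lipB} and Lemma \ref{apriori}(ii). Therefore the whole family converges.
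\end{proof}

Under (A$_1$) and (B), every solution of \eqref{fbsde} with $Y$ bounded and $Z,\,b(\cdot,X,Y,Z)\in\HB$ has the form \eqref{XYZ}. To see this, remove the drift of $X$ by Lemma \ref{bmo}(P1) and apply Lemma \ref{apriori}(ii) to $Y_t-u(T-t,X_t)$.

\section{Differentiability in time}\label{sec4}

The field $u$ need not be $C^2$ in space. In time it is as smooth as the coefficients are, and its time derivatives are controlled by the local activity.

\begin{thm}[Differentiability]\label{time}
Suppose (A$_k$). Let $M\ge1$, $\eta\in(0,1/2)$ and $S/2\le\sigma\le(1-\eta)S$. Let $w$ have source $H[w]$ on $[\sigma,S]$, with $\sqrt S\|\nabla w\|\le M$. Then, for every $x$, the function
\[
s\longmapsto J(s,x)=\big(w,\ \sqrt S\nabla w,\ H[w]/\bb_S\big)(s,x)
\]
is $C^{k-1,1}$ on $[\sigma+\eta S,S]$. On this interval, for every $S$-weight $\omega$ and $1\le j\le k$,
\[
\omega(x)S^j|\partial_s^jJ(s,x)|\lesssim A:=\sqrt S\Big(1+\sup_{\sigma\le r\le S}\|\nabla w(r)\|_\omega\Big).
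\]
The same holds with $H^\tau$ in place of $H$.
\end{thm}
\begin{proof}
Write $V=(w,\sqrt S\nabla w)$ and $\mathbf P_r=(P_r,\sqrt S\nabla P_r)$. Let $t_0=cS$, with $c\le\eta$ to be chosen small, and fix $\sigma'\in[\sigma,S-t_0]$. For $\lambda\in(1/2,1)$ the function $V_\lambda(t)=V(\sigma'+\lambda t)$, $0\le t\le t_0$, is a fixed point of
\[
\Phi(\lambda,V')(t)=\mathbf P_{\lambda t}w(\sigma')+\lambda\int_0^t\mathbf P_{\lambda(t-r)}\Big(\bb_S\,\widetilde H\Big(\frac{\sigma'+\lambda r}S,V'(r)\Big)\Big)\dd r .
\]
We consider $\Phi(\lambda,\cdot)$ on the set of bounded Borel functions on $[0,t_0]\times\R^d$ whose second component is bounded by $M+1$, with the supremum norm. By \eqref{norm} and Lemma \ref{heat}(a), its Lipschitz constant is $O(c^\nu)$. We make it at most $1/2$.

Mollify $\widetilde H$ at scale $\varepsilon$ in $(t,y,\zeta)$, using only smaller values of $t$. The result $\widetilde H^\varepsilon$ is within $O(\varepsilon)$ of $\widetilde H$. It satisfies \eqref{norm} with $|\zeta|+\varepsilon$ in place of $|\zeta|$, and all its derivatives are bounded uniformly in $x$. By Lemma \ref{heat}(a),(b) the corresponding map $\Phi^\varepsilon$ is smooth in $(\lambda,V')$. It has a unique fixed point $V^\varepsilon_\lambda=V_\lambda+O(\varepsilon)$, which is smooth in $\lambda$ by the implicit function theorem. Let
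\[
Q_\lambda(r)=\widetilde H^\varepsilon\big((\sigma'+\lambda r)/S,V_\lambda^\varepsilon(r)\big),
\]
and let $\|\cdot\|_\omega$ include the supremum over $[0,t_0]$. By \eqref{norm}, $\|Q_\lambda\|_\omega\lesssim A+\varepsilon$. We claim that
\begin{equation}\label{ind}
\|\partial_\lambda^jV^\varepsilon_\lambda\|_\omega+\|\partial_\lambda^jQ_\lambda\|_\omega\lesssim A+\varepsilon,\qquad1\le j\le k .
\end{equation}

We argue by induction on $j$, for all weights at once. The case $\omega\equiv1$ shows that the derivatives of lower order are $O(1)$. By the chain rule, $\partial^j_\lambda Q_\lambda$ is a sum of terms of three kinds. The first is $\partial_{(y,\zeta)}\widetilde H^\varepsilon\cdot\partial_\lambda^jV_\lambda^\varepsilon$. The second is $(r/S)^j\partial_t^j\widetilde H^\varepsilon$. Each remaining term is a product of bounded factors and of one factor $\partial_\lambda^iV^\varepsilon_\lambda$ with $1\le i<j$. By \eqref{norm} and the induction hypothesis,
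\[
\|\partial^j_\lambda Q_\lambda\|_\omega\le C\|\partial^j_\lambda V^\varepsilon_\lambda\|_\omega+C_j(A+\varepsilon),
\]
with $C$ independent of $j$. Next, differentiate the fixed point equation $j$ times. Since $\partial_\lambda^i\mathbf P_{\lambda t}=t^i(\partial_r^i\mathbf P_r)|_{r=\lambda t}$, Lemma \ref{heat}(a),(b) gives
\[
\|\partial^j_\lambda V^\varepsilon_\lambda\|_\omega\le Cc^\nu\|\partial^j_\lambda Q_\lambda\|_\omega+C_j(A+\varepsilon).
\]
For small $c$ these two inequalities imply \eqref{ind}.

Evaluate at $t=t_0$ and let $\varepsilon\to0$. This proves the assertion on $(\sigma'+t_0/2,\sigma'+t_0)$. These intervals cover $[\sigma+\eta S,S)$, and $J$ is continuous in $s$.
\end{proof}

Taking $\omega\equiv1$ and using \eqref{bound}, we obtain the following.

\begin{cor}
Under (A$_k$) and (B), $\ s^j\big(|\partial_s^ju|+\sqrt s\,|\partial_s^j\nabla u|\big)\lesssim1$ for $0\le j\le k$.
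\end{cor}

\section{Numerical approximation and explicit convergence rate}\label{sec5}

\subsection{The scheme and the main result}
Given a large integer $N$, set
\[
s_n=Te^{1-N/n},\qquad h_n=s_{n+1}-s_n,\qquad \tau=Te^{1-N^{1/10}} .
\]
Thus $s_N=T$. Let $n_0$ be the last index with $s_{n_0}\le\tau$. For $n\le n_0$ put $y_n=P_{s_n}\phi$ and $z_n=\nabla y_n$. Only $y_{n_0}$ has to be computed.

Suppose that $(y_j,z_j)$ is known for $j\le n$, where $n_0\le n<N$. Let $f_n(\cdot,x)$ be the polynomial of degree at most $k-1$ such that
\[
f_n(s_j,x)=H^\tau(s_j,x,y_j(x),z_j(x)),\qquad n-k+1\le j\le n .
\]
Let $\Delta_n\sim\mathcal N(0,h_nI_d)$, and let $U$ be uniform on $(0,1)$ and independent of $\Delta_n$. The scheme is
\begin{equation}\label{scheme}
\begin{aligned}
y_{n+1}(x)&=\E\big[y_n(x+\Delta_n)+2h_nU\,f_n(s_{n+1}-h_nU^2,\,x+U\Delta_n)\big],\\
z_{n+1}(x)&=\E\big[\big(y_n(x+\Delta_n)+2h_n\,f_n(s_{n+1}-h_nU^2,\,x+U\Delta_n)\big)\Delta_n^\top/h_n\big].
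\end{aligned}
\end{equation}
Its extension to continuous time is
\begin{equation}\label{ext}
v(s)=P_s\phi+\int_0^sP_{s-r}F(r)\dd r,\qquad F=f_n\text{ on }(s_n,s_{n+1}],\quad F=0\text{ on }(0,s_{n_0}].
\end{equation}
Indeed, substitute $r=h_nU^2$ in $\int_0^{h_n}P_rf_n(s_{n+1}-r)\dd r$ and use Gaussian integration by parts. By induction this gives $y_n=v(s_n)$ and $z_n=\nabla v(s_n)$, and shows that these functions are bounded. Note that $F=0$ on $(0,\tau]$. With $(X,Y,Z)$ as in \eqref{XYZ}, we put $Y^N_t=v(T-t,X_t)$ and $Z_t^N=\nabla v(T-t,X_t)$.

\begin{thm}[Convergence of order $k$]\label{main}
Let $k\ge1$. Suppose (A$_k$), and either (B$_\theta$) or (S$_\theta$). There is $N_0$ such that, for $N\ge N_0$, $\eta>0$ and $\bar q\ge2$,
\begin{gather}
\|y_n-u(s_n)\|+\sqrt{s_n}\,\|z_n-\nabla u(s_n)\|\le C_\eta\,s_n^{-\eta}N^{-k},\qquad n\le N,\label{rate1}\\
\|Y-Y^N\|_{\mathcal S^{\bar q}(\mathbb P)}+\|Z-Z^N\|_{\mathcal H^{\bar q}(\mathbb P)}\le C_{\bar q}\,N^{-k}.\label{rate2}
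\end{gather}
In particular $|Y_0-y_N(x)|+|Z_0-z_N(x)|\le CN^{-k}$. The constants and $N_0$ depend on the data only through $d,m,T,k,K,\theta$ and $\bb$.

Under (A$_k$) and (B), with $\phi$ an arbitrary bounded Borel function, $(v,\nabla v)\to(u,\nabla u)$ locally uniformly on $(0,T]\times\R^d$.
\end{thm}

The proof has two parts. We first bound the \emph{residual} $R=F-H^\tau[v]$, and then convert this bound into an error estimate.

We record the properties of the grid that will be used. Let
\[
\delta(s)=N^{-1}\big(1+\log(T/s)\big)^2 .
\]
Then $\delta(s_n)=N/n^2$ and $\delta(\tau)=N^{-4/5}$. Since $\log(s_{n+1}/s_n)=N/(n(n+1))$, for $\tau/4\le s_n\le T$ we have
\begin{equation}\label{grid1}
h_n\asymp s_n\delta(s_n),\qquad h_{n-1}/h_n=1+O(\delta(s_n)).
\end{equation}
Moreover, for real $k\ge1/2$ and $\eta>0$,
\begin{equation}\label{grid2}
\int_\tau^T\delta(r)^k\frac{\mathrm dr}r\le N^{\frac1{10}-\frac{4k}5}\le N^{-k/2},\qquad
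\delta(r)^k+1_{\{r\le2\tau\}}\le C_\eta N^{-k}r^{-\eta}.
\end{equation}
The bound on the indicator holds because $\tau$ decays faster than every power of $N$.

\subsection{Estimate of the residual}
Theorem \ref{time} cannot be applied to $v$, whose source jumps at the grid points. Instead we compare $v$ with exact solutions restarted at successively later times within one scale. Each restart gains a factor $\delta^\nu$.

\begin{prop}\label{local}
Suppose (A$_k$) and let $M\ge1$. There is $N_0$ with the following property. If $N\ge N_0$, $S\in(\tau,T]$ and $\sqrt s\|\nabla v(s)\|\le M$ for $s\le S$, then
\[
|R(S,x)|\lesssim\delta(S)^k\,\bb_S(x)\,A_v(S,x).
\]
\end{prop}
\begin{proof}
Write $H$ for $H^\tau$ and $\delta$ for $\delta(S)$. For $s\in(s_n,s_{n+1}]$, let $\mathcal If(s)$ be the value at $s$ of the polynomial interpolating $f$ at $s_{n-k+1},\dots,s_n$. Let $I_s=[s_{n-k+1},s]$. Then $R=(\mathcal I-1)H[v]$ on $[S/2,S]$. By \eqref{grid1}, all the steps involved are comparable to $\delta S$. Hence $|I_s|\lesssim\delta S$ and
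\begin{equation}\label{interp}
|\mathcal If(s)-f(s)|\lesssim\operatorname*{osc}_{I_s}f,\qquad
|\mathcal If(s)-f(s)|\lesssim(\delta S)^k\|f^{(k)}\|_{L^\infty(I_s)} .
\end{equation}

For an $S$-weight $\omega$ put $A=\sqrt S(1+\sup_{[S/2,S]}\|\nabla v\|_\omega)$, so that $A\lesssim1$. Let $\sigma_j=(1-c2^{-j})S$, where $c\le1/4$ is small in terms of $M$, and let $\rho_j=\delta^{\min(j\nu,k)}$. We prove by induction on $j\le\lceil k/\nu\rceil$, for all weights at once, that
\begin{equation}\label{claim}
\sup_{\sigma_j\le s\le S}\|R(s)\|_{\bb,\omega}\lesssim\rho_jA .
\end{equation}
The last of these bounds, with $\omega=\omega_{S,x}$, is the proposition. For $j=0$ the claim follows from \eqref{lip} and \eqref{interp}, because $I_s\subset[S/2,S]$ for large $N$.

Assume \eqref{claim} for some $j$. Let $w$ be the field on $[\sigma_j,S]$ with source $H[w]$ and $w(\sigma_j)=v(\sigma_j)$. For small $c$ it exists and satisfies $\sqrt S\|\nabla w\|\le2M+1$. This follows from the contraction principle, \eqref{lip} and Lemma \ref{heat}(c).

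The difference $e=v-w$ vanishes at $\sigma_j$ and has source $G=R+H[v]-H[w]$. The same two estimates give
\[
\sup\|e\|_{1,\omega}\le Cc^\nu\big(\sup\|R\|_{\bb,\omega}+\sup\|e\|_{1,\omega}\big),
\]
with suprema over $[\sigma_j,S]$. For small $c$ we conclude that
\begin{equation}\label{e1}
\sup\|e\|_{1,\omega}+\sup\|G\|_{\bb,\omega}\lesssim\rho_jA .
\end{equation}
By Lemma \ref{heat}(c), $e$ varies much less than this over a few steps:
\begin{equation}\label{e2}
\|e(s)-e(s')\|_{1,\omega}\lesssim\delta^\nu\rho_jA\qquad\text{if }|s-s'|\lesssim\delta S .
\end{equation}
By \eqref{e1} we have $\sqrt S\|\nabla w\|_\omega\lesssim A$. We apply Theorem \ref{time} to $w$ with $\eta=c2^{-j-2}$. If $N$ is large and $s\in[\sigma_{j+1},S]$, then $I_s\subset[\sigma_j+\eta S,S]$. Fix such an $s$.

\emph{The case $k=1$.} By \eqref{norm}, for $r,r'\in I_s$,
\[
\|H[v](r)-H[v](r')\|_{\bb,\omega}\lesssim\delta A+\|w(r)-w(r')\|_{1,\omega}+\|e(r)-e(r')\|_{1,\omega}\lesssim(\delta+\delta^\nu\rho_j)A .
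\]
The first bound in \eqref{interp} gives \eqref{claim} for $j+1$.

\emph{The case $k\ge2$.} Theorem \ref{time} and the second bound in \eqref{interp} give
\[
\|(\mathcal I-1)H[w](s)\|_{\bb,\omega}\lesssim\delta^kA .
\]
With $V=(w,\sqrt S\nabla w)$ and $D=(e,\sqrt S\nabla e)$ we have
\[
H[v]-H[w]=\bb_S\,Q\,D,\qquad Q(r)=\int_0^1\partial_{(y,\zeta)}\widetilde H\big(r/S,V(r)+tD(r)\big)\dd t .
\]
By \eqref{norm}, $Q$ is bounded. By \eqref{norm}, Theorem \ref{time} and \eqref{e2}, the last two with $\omega\equiv1$, the oscillation of $Q$ on $I_s$ is $O(\delta^\nu)$. So \eqref{e1} and \eqref{e2} show that the oscillation of $\omega QD$ on $I_s$ is $O(\delta^\nu\rho_jA)$. The first bound in \eqref{interp} now yields
\[
\|R(s)\|_{\bb,\omega}\lesssim(\delta^k+\delta^\nu\rho_j)A\lesssim\rho_{j+1}A .\qedhere
\]
\end{proof}

\subsection{From the residual to the error}
We state this part in a form that also covers the Euler scheme.

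\begin{defi}\label{cons}
Let $k\ge1/2$ be real. For each large $N$ let $v$ be a field with datum $\phi$ whose source $F$ vanishes on $(0,\tau]$, and put $R=F-H^\tau[v]$. These fields are \emph{consistent of order $k$} if for every $M$ there are $C$ and $N_0$ such that
\[
|R(S,x)|\le C\delta(S)^k\,\bb_S(x)\big(A_v(S,x)+\delta(S)^k\big)
\]
whenever $N\ge N_0$, $S\in(\tau,T]$ and $\sqrt s\|\nabla v(s)\|\le M$ for all $s\le S$.
\end{defi}

\begin{prop}\label{global}
Suppose (A$_1$), and either (B$_\theta$) or (S$_\theta$). Let $v$ be consistent of order $k$. Then, for large $N$, \eqref{rate2} holds and
\begin{equation}\label{rate3}
\|v(s)-u(s)\|+\sqrt s\|\nabla v(s)-\nabla u(s)\|\le C_\eta s^{-\eta}N^{-k},\qquad0<s\le T,\ \eta>0 .
\end{equation}
Under (A$_1$) and (B) alone, $(v,\nabla v)\to(u,\nabla u)$ locally uniformly.
\end{prop}

By Lemma \ref{bmo}(P1), the density of $\mathbb P$ has a finite moment of some order greater than one. So, by H\"older's inequality, it suffices to prove \eqref{rate2} for all $\bar q$ under the Wiener measure.

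\begin{proof}[Proof under (B) and (B$_\theta$)]
Put $\varepsilon=N^{-k/2}$.

\emph{Step 1: a bound that is uniform in $\phi$.} Let $e=v-u^\tau$. We claim that
\begin{equation}\label{crude}
\|e(s)\|+\sqrt s\|\nabla e(s)\|\lesssim\varepsilon,\qquad0<s\le T .
\end{equation}
The left side vanishes for $s\le\tau$, and it is continuous by Lemma \ref{heat}(c). Let $S^*\le T$ be the last time up to which it is at most $1$, and work on $(0,S^*]$.

Consistency and \eqref{bound} give $|R(r)|\lesssim\delta(r)^k\bb_r1_{\{r>\tau\}}$. By \eqref{kato},
\begin{equation}\label{sub}
[r^{-\frac12-\eta}\bb]\lesssim1\qquad\text{for }0\le\eta<\nu .
\end{equation}
Hence $[R]\lesssim\varepsilon$ by \eqref{grid2}, and Lemma \ref{carleson} gives $[|\nabla v|^2]\lesssim1$.

The field $e$ has datum $0$ and source $H^\tau[v]-H^\tau[u^\tau]+R$. By \eqref{lipB}, Lemma \ref{apriori}(ii) and Lemma \ref{bmo}(P2), we get $|e|\lesssim[R]\lesssim\varepsilon$. Lemma \ref{grad} with $\lambda=1$ and $\rho=\varepsilon$ gives $\sqrt s\|\nabla e(s)\|\lesssim\varepsilon$. For large $N$ this forces $S^*=T$, which proves \eqref{crude}. Together with Theorem \ref{exist}, it also proves the last assertion of the proposition.

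\emph{Step 2: localising the residual.} By \eqref{crude} and \eqref{activity},
\[
A_v(r,x)\lesssim\sqrt r+\mm(r,x)^{1/q}+\varepsilon .
\]
Write $\chi$ for $\chi(r/\tau)$. By \eqref{lip}, $(1-\chi)|H[u^\tau]|\lesssim1_{\{r\le2\tau\}}\bb_rA_{u^\tau}$. Using consistency again, together with \eqref{grid2}, we find for every $\eta'>0$ that
\begin{equation}\label{rho}
|R|+(1-\chi)|H[u^\tau]|\lesssim\rho:=N^{-k}r^{-\eta'}\Big(\frac{\bb}{\sqrt r}+\frac{\mm^{1/q}}r\Big)+\varepsilon\,\frac{\delta(r)^k}r1_{\{r>\tau\}} .
\end{equation}

By (B$_\theta$), the integral of $\mm(r,\cdot)$ over any unit ball is $O(r^{\theta/2})$. Hence $P_t\mm(r)\lesssim t^{-d/2}r^{\theta/2}$ for $t\le T$. Since $\mm$ is bounded, for $\bar q\ge q$ and $0<\gamma\le1/\bar q$ we have
\[
\|\mm(r,W_t)^{1/q}\|_{L^{\bar q}}\lesssim(t^{-d/2}r^{\theta/2})^\gamma .
\]
Given $\eta\in(0,1)$, choose $\gamma\le\min(1/\bar q,2\eta/d)$ and then $\eta'<\min(\nu,\theta\gamma/2)$. We treat the three terms of $\rho$ by \eqref{sub} and Lemma \ref{bmo}(P2), by Minkowski's inequality, and by \eqref{grid2}, respectively. For every starting point of $W$ this gives
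\begin{equation}\label{rhoq}
\Big\|\int_0^s\rho(r,W_{s-r})\dd r\Big\|_{L^{\bar q}}
\lesssim N^{-k}+N^{-k}\int_0^s\frac{r^{\theta\gamma/2-\eta'-1}}{(s-r)^{d\gamma/2}}\dd r+\varepsilon^2\lesssim s^{-\eta}N^{-k}.
\end{equation}

\emph{Step 3: conclusion.} The fields $v-u^\tau$ and $u^\tau-u$ have datum $0$. Their sources are
\[
H^\tau[v]-H^\tau[u^\tau]+R\qquad\text{and}\qquad H[u^\tau]-H[u]-(1-\chi)H[u^\tau].
\]
By \eqref{lipB} and \eqref{rho}, Lemma \ref{apriori} applies to both. With \eqref{rhoq} it gives $\|v(s)-u(s)\|\lesssim s^{-\eta}N^{-k}$ and, for $s=T$, the estimate \eqref{rate2}.

Finally, the source of $v-u$ differs from $H[v]-H[u]$ by $R-(1-\chi)H[v]$. This is $O(N^{-k}r^{-\eta}\bb_r)$ by \eqref{grid2}. Lemma \ref{grad} then gives the gradient bound in \eqref{rate3}.
\end{proof}

\begin{proof}[Proof under (S$_\theta$)]
Let $e=v-u$ and $E(s)=\sup_{r\le s}(\|e(r)\|+\sqrt r\|\nabla e(r)\|)$. We have $|H[u](r)|\lesssim r^{\theta/2}\bb_r$ and $\sqrt r\|\nabla P_r\phi\|\lesssim r^{\theta/2}$. Therefore $E(\tau)\lesssim\tau^{\theta/2}$. The function $E$ is continuous on $[\tau,T]$. Let $S^*\le T$ be the last time at which $E\le N^{-1/4}$, and work on $(0,S^*]$.

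Put $\mu(r)=r^{\theta/2}+N^{-1/4}1_{\{r>\tau\}}$. Since $\log(T/\tau)\le N^{1/10}$,
\[
\int_0^T\mu(r)\frac{\mathrm dr}r\lesssim1 .
\]
Moreover,
\[
\sqrt r\,(1+|\nabla u|+|\nabla v|)\lesssim\mu(r),\qquad A_v(r,x)\lesssim r^{\theta/2}+E(r).
\]
The source of $e$ is $H^\tau[v]-H^\tau[u]+R'$, where $R'=R-(1-\chi)H[u]$. Consistency and \eqref{grid2} give
\begin{equation}\label{Rprime}
|R'|\lesssim\bb_r\Big(N^{-k}r^{\theta/4}+\big(\delta(r)^{2k}+\delta(r)^kE(r)\big)1_{\{r>\tau\}}\Big).
\end{equation}
By (A$_1$),
\[
|H^\tau[v]-H^\tau[u]|\lesssim\big(\bb\, r^{-1/2}+\mu(r)/r\big)E(r).
\]
For $r>\tau$ we have $\delta(r)^k\le\min(N^{-k/2},N^{-2/5})$. Hence Duhamel's formula, \eqref{kato} and \eqref{grid2} give
\[
\|e(s)\|\lesssim N^{-k}+\int_0^s\big((s-r)^{-a}r^{-1/2}+\mu(r)/r\big)E(r)\dd r .
\]
Lemma \ref{grad} and \eqref{Rprime} give $E(s)\lesssim\sup_{r\le s}\|e(r)\|+N^{-k}+N^{-2/5}E(s)$. The last term is absorbed for large $N$.

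Choose $l$ so large that its conjugate exponent $l'$ satisfies $l'(a+\frac12)<1$. By H\"older's inequality,
\[
E(s)^l\lesssim N^{-kl}+\int_0^s\big(1+\mu(r)/r\big)E(r)^l\dd r .
\]
Gronwall's lemma gives $E\lesssim N^{-k}$. Since $k\ge1/2$, we get $S^*=T$ for large $N$. This proves \eqref{rate3}, even with $\eta=0$, and the bound for $Y$ in \eqref{rate2}.

Now \eqref{Rprime} gives $[R']\lesssim N^{-k}$. Also $\int_0^T(\|\nabla u\|+\|\nabla v\|)^2\dd r\lesssim\int_0^T\mu(r)^2\dd r/r\lesssim1$. The bound for $Z$ follows from Lemma \ref{apriori}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{local}, the field \eqref{ext} is consistent of order $k$. Apply Proposition \ref{global}.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(i)] \emph{Local bounds in $y$.} In the scalar case the bounds in (A$_k$) and (B) are needed only for $y$ in bounded sets, provided that $|H(s,x,y,0)|\le K(1+|y|)$. This covers the dependence on $(y,z)$ allowed in \cite{ILM}. Indeed, let $L=(\|\phi\|+KT)e^{KT}+1$. Replace $y$ by a smooth truncation that is the identity on $[-L,L]$ and does not increase $|y|$. Girsanov's theorem and Gronwall's lemma give $|u|,|u^\tau|\le L-1$, and \eqref{crude} gives $|v|\le L$. So neither the solution nor the scheme is affected.
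\item[(ii)] \emph{Some regularity of $\phi$ is needed for a uniform rate.} Take $d=1$, $b=0$, $g=z^2/2$ and $\phi(x)=\operatorname{sign}\sin(x/\varepsilon)$. As $\varepsilon\to0$ with $N$ fixed, $y_N\to0$, whereas $u(T)=\log P_Te^\phi\to\log\cosh1$.
\item[(iii)] \emph{Scope.} Theorem \ref{main} concerns the time discretisation of the decoupling field, for additive noise. The expectations in \eqref{scheme} are taken to be exact. The scheme never simulates $X$, and we make no claim about strong approximation of its paths.
\end{enumerate}
\end{remark}

\section{The exact order of the Euler scheme}\label{sec6}

In this section $b=b(t,x)$ is bounded, so that $\bb\equiv1$ and $\nu=1/2$. Let $b_n$ and $g_n$ be the coefficients at time $T-s_n$, multiplied by $\chi(s_n/\tau)$. We consider the explicit scheme of Bouchard--Touzi and Zhang \cite{BT,Zhang} on our grid. It starts from the same $y_{n_0}$ and reads
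\begin{equation}\label{btz}
\begin{aligned}
\hat y_{n+1}(x)&=\E\big[y_n(x+h_nb_{n+1}(x)+\Delta_n)\big],\\
z_{n+1}(x)&=\E\big[y_n(x+h_nb_{n+1}(x)+\Delta_n)\Delta_n^\top/h_n\big],\\
y_{n+1}(x)&=\hat y_{n+1}(x)+h_n\,g_{n+1}(x,\hat y_{n+1}(x),z_{n+1}(x)).
\end{aligned}
\end{equation}
Neither $z$ nor the increments are truncated.

\begin{thm}\label{euler}\leavevmode
\begin{enumerate}
\item[(i)] Suppose (A$_1$), and either (B$_\theta$) or (S$_\theta$). For large $N$ the scheme \eqref{btz} satisfies \eqref{rate1} with $k=1/2$.
\item[(ii)] There is $c>0$ with the following property. For every large $N$ there are data with $d=m=T=1$ for which $|y_N(0)-u(1,0)|\ge cN^{-1/2}$. These data satisfy (B$_1$) and every (A$_k$), with constants independent of $N$.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of (i)]
For $n>n_0$ let $w_n=P_{h_{n-1}}y_{n-1}$, and define $F_n$ by $y_n=w_n+h_nF_n$. Put $F_n=0$ for $n\le n_0$. Then $(\hat y_n,z_n)(x)=(w_n,\nabla w_n)(x+h_{n-1}b_n(x))$, and
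\begin{equation}\label{Fn}
F_n(x)=\frac{h_{n-1}}{h_n}\Big(\int_0^1\nabla w_n(x+th_{n-1}b_n(x))\dd t\ b_n(x)+g_n(x,\hat y_n(x),z_n(x))\Big).
\end{equation}
Let $v$ have datum $\phi$ and source equal to $F_j$ on $(s_j,s_{j+1}]$. Iteration gives $w_n=P_{s_n}\phi+\sum_{j<n}h_jP_{s_n-s_j}F_j$. Hence
\begin{equation}\label{wv}
w_n-v(s_n)=\sum_{j<n}\int_{s_j}^{s_{j+1}}(P_{s_n-s_j}-P_{s_n-r})F_j\dd r .
\end{equation}
We show that $v$ is consistent of order $1/2$. Suppose that $\sqrt s\|\nabla v(s)\|\le M$ for $s\le S$.

\emph{Step 1: bounds without weights.} We prove by induction that $\sqrt{s_n}\|\nabla w_n\|\le M+1$ whenever $\tau<s_n\le S$. If this holds for the indices $j<n$, then $\|F_j\|\lesssim1/s_j$ for those indices. By \eqref{wv}, \eqref{kernel} and \eqref{grid1},
\begin{equation}\label{half}
\begin{aligned}
\|w_n-v(s_n)\|+\sqrt{s_n}\|\nabla w_n-\nabla v(s_n)\|
&\lesssim\int_\tau^{s_n}\Big(\frac{s_n}{s_n-r}\Big)^{1/2}\min\Big(1,\frac{r\delta(r)}{s_n-r}\Big)\frac{\mathrm dr}r\\
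&\lesssim\delta(s_n)^{1/2}.
\end{aligned}
\end{equation}
This closes the induction for large $N$. Note that the range $r\le3s_n/4$ contributes only $O(\delta(s_n))$ to the integral. Next,
\[
\|\nabla^2w_n\|\lesssim\frac1{s_n}+\sum_{n_0<j<n}\frac{h_j}{s_j(s_n-s_j)}\lesssim\frac{N^{1/10}}{s_n}.
\]
Recall that $\delta(s_n)\le N^{-4/5}$. So the shifts of the argument in \eqref{Fn} change $(w_n,\sqrt{s_n}\nabla w_n)$ by at most $C\sqrt{s_n\delta(s_n)}$. Together with \eqref{half}, \eqref{grid1} and \eqref{norm}, this gives
\begin{equation}\label{out}
\|y_n-v(s_n)\|+\sqrt{s_n}\|z_n-\nabla v(s_n)\|+s_n\|F_n-H^\tau[v](s_n)\|\lesssim\delta(s_n)^{1/2}.
\end{equation}

\emph{Step 2: localisation.} Let $S\in(s_n,s_{n+1}]$, $\delta=\delta(S)$, $\omega=\omega_{S,x}$ and $A'=A_v(S,x)+\sqrt\delta$. By \eqref{out} and \eqref{lip}, $\|F_j\|_{\bb,\omega}\lesssim A'$ for $s_j\in[S/2,S]$.

Repeat \eqref{half} with the weight $\omega$. The terms with $s_j\ge S/2$ contribute $O(\sqrt\delta A')$, and the others contribute $O(\delta)$. The shifts contribute $O(\sqrt{S\delta})$, and $\sqrt S\le A'$. Therefore
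\[
\|F_n-H^\tau[v](s_n)\|_{\bb,\omega}\lesssim\sqrt\delta\,A' .
\]
This also holds for $n=n_0$, when the left side vanishes.

Now write Duhamel's formula for $v$ from the first grid point after $S/2$. Lemma \ref{heat}(b),(c) gives $\|v(S)-v(s_n)\|_{1,\omega}\lesssim\sqrt\delta A'$. By \eqref{norm} we conclude that $\|R(S)\|_{\bb,\omega}\lesssim\sqrt\delta A'$. This is consistency of order $1/2$. Part (i) follows from Proposition \ref{global}, \eqref{out} and \eqref{grid2}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\psi\ge0$ be smooth, with support in $(0,1/2)$ and integral one. Take
\[
\phi=0,\qquad b(x)=\cos(x/\varepsilon),\qquad g(t,x)=\psi(t)\sin(x/\varepsilon),\qquad\varepsilon=\kappa N^{-1/2}.
\]
Modulo $2\pi\varepsilon$, the process $X$ has invariant density proportional to $\exp(2\varepsilon\sin(x/\varepsilon))$. The mean of $\sin(x/\varepsilon)$ for this density is $\bar f=\varepsilon+O(\varepsilon^2)$. Two integrations give a periodic solution $w=O(\varepsilon^2)$ of $\frac12w''+bw'=\sin(x/\varepsilon)-\bar f$. It\^o's formula for $\psi(t)w(X_t)$ yields
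\[
u(1,0)=\E\int_0^1\psi(t)\sin(X_t/\varepsilon)\dd t=\varepsilon+O(\varepsilon^2).
\]

Let $\bar X$ be the Euler chain started at $0$, at the times $t_j=1-s_{N-j}$. Then
\[
y_N(0)=\sum_j(t_{j+1}-t_j)\,\psi(t_j)\,\E\sin(\bar X_j/\varepsilon).
\]
For $t_j\le1/2$ the steps lie between $c_1/N$ and $C/N$. Put $\alpha_j=|\E e^{\mathrm i\bar X_j/\varepsilon}|$ and $\varrho=e^{-c_1/(2\kappa^2)}$. Conditioning on $\bar X_j$ gives
\[
\alpha_{j+1}\le\varrho\Big(\alpha_j+\frac C{N\varepsilon}\Big)=\varrho\big(\alpha_j+C\kappa^{-2}\varepsilon\big).
\]
If $\varrho\le1/2$, it follows that $|y_N(0)|\le C/N+C\varrho\kappa^{-2}\varepsilon$. Fix $\kappa$ so small that the last term is at most $\varepsilon/2$. Then the error is at least $\varepsilon/4$ for large $N$.
\end{proof}

\appendix
\section{Facts on BMO martingales}

\begin{lemm}\label{bmo}\leavevmode
\begin{itemize}
\item[(P1)] If $\beta\in\HB$, then $\mathcal E=\mathcal E(\int\beta\cdot\mathrm dW)$ is a uniformly integrable martingale. There are $r_0>1$ and $C$, depending only on a bound for $\|\beta\|_{\HB}$, such that $\E[(\mathcal E_T/\mathcal E_t)^{r_0}\,|\,\mathcal F_t]\le C$. The space $\HB$ is the same under the measure with density $\mathcal E_T$.
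\item[(P2)] Let $\rho\ge0$ satisfy $\E[\int_\sigma^T\rho_r\dd r\,|\,\mathcal F_\sigma]\le c$ for all stopping times $\sigma$. Then $\E[(\int_\sigma^T\rho_r\dd r)^n\,|\,\mathcal F_\sigma]\le n!\,c^n$. In particular, $\E[\exp(\lambda\int_\sigma^T\rho_r\dd r)\,|\,\mathcal F_\sigma]\le(1-\lambda c)^{-1}$ if $0\le\lambda c<1$.
\item[(P3)] $\bb(W)\in\HB$, and $\E[\exp(\lambda\int_t^T\bb(W_r)^2\dd r)\,|\,\mathcal F_t]\le C_\lambda$ for every $\lambda$.
\end{itemize}
\end{lemm}
For (P1) and (P2) see \cite{Kaz}. Property (P3) follows from \eqref{kato} by applying (P2) on short intervals, since $2a<1$. By the Markov property, a process $\rho(s-t,W_t)$ satisfies the hypothesis of (P2) with $c=[\rho]$.

\section{Proof of Lemma \ref{apriori}}\label{appB}

(i) Let $\cY^*=\sup_t|\cY_t|$. It\^o's formula for $|\cY|^2$ and Young's inequality give
\[
\int_0^S|\cZ|^2\dd t\lesssim(\cY^*)^2\Big(1+\int_0^S(\bb+\zeta)^2\dd t\Big)+\Xi^2+\Big|\int_0^S\cY^\top\cZ\dd W\Big| .
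\]
Take norms in $L^{\bar q/2}$. By (P2) and (P3), the bracket has bounded moments of all orders. By the Burkholder--Davis--Gundy inequality, the last term contributes at most $C\|\cY\|_{\mathcal S^{\bar q}}\|\cZ\|_{\mathcal H^{\bar q}}$, which is absorbed by Young's inequality.

(ii) We can write $G=\beta\cdot\cZ+\alpha\cY+\rho'$ with $|\beta|\le\Lambda(\bb+\zeta)$, $|\alpha|\le\Lambda\bb(1+\zeta)$ and $|\rho'|\le\rho$. For every $\varepsilon>0$ we have $|\alpha|\le\varepsilon\zeta^2+C_\varepsilon\bb^2$. By (P2) and (P3), all conditional moments of $\exp(\int_t^S|\alpha_r|\dd r)$ are therefore bounded. Let $\mathcal E=\mathcal E(\int\beta\cdot\mathrm dW)$. Solving the linear equation gives
\[
|\cY_t|\le\E\Big[\frac{\mathcal E_S}{\mathcal E_t}\exp\Big(\int_t^S|\alpha_r|\dd r\Big)\,\Xi\,\Big|\,\mathcal F_t\Big].
\]
By (P1) and H\"older's inequality, $|\cY_t|^q\lesssim\E[\Xi^q\,|\,\mathcal F_t]$ with $q=2r_0/(r_0-1)$. Taking $t=0$ gives the first estimate, and Doob's inequality gives the second. \qed

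\end{document}
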